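\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Pc}{\mathcal P}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Left Orders, Non-Fibered Knots, and the L-Space Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
We prove that for every non-fibered knot $K$ in $S^3$, each left order on the peripheral subgroup extends to a left order on the knot group. In particular, every slope is weakly order-detected. This is the order-theoretic counterpart of the theorem that L--space knots are fibered, and it verifies a conjecture of Boyer and Clay for all non-fibered knots. The main step puts an invariant circular order on the horizontal boundary components of the universal cover of a taut sutured manifold. As an application, every closed irreducible 3--manifold containing two disjoint, incompressibly embedded exteriors of non-fibered knots has left-orderable fundamental group, as the L--space Conjecture predicts.

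\section{Introduction}

Three measures of the complexity of a closed 3-manifold are expected to agree.

\begin{conj}[The L-space Conjecture \cite{BGW, JuhSurvey}] \label{conj:LS}
For an irreducible rational homology 3-sphere $Y$, the following conditions are equivalent:
\begin{enumerate}
\item $Y$ is not a Heegaard Floer L-space,
\item $\pi_1(Y)$ admits a left order,
\item $Y$ carries a co-oriented taut foliation.
\end{enumerate}
\end{conj}

To prove that (1) implies (2) or (3), one must construct an order or a foliation. For Dehn surgeries, Krishna \cite{Krishna} constructed taut foliations for all slopes $r<2g(K)-1$ on positive 3-braid knots, and Nie \cite{Nie26} extended this to all positive braids. Much is also known for other families, such as $(1,1)$ knots \cite{Lyu}, and for fibered knots \cite{Roberts}. Results valid for arbitrary knots reach only special slopes. Li-Roberts \cite{LR} realize some interval around the longitude by taut foliations, and Boyer-Gordon-Hu \cite{BGH} detect by left orders the slopes at distance one from the longitude.

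On the Floer side there is a general theorem: by work of Ozsv\'ath-Szab\'o, Ghiggini, Ni and Juh\'asz, a knot in $S^3$ with a non-trivial L-space surgery is fibered \cite{OS, Ghiggini, Ni, Juh08}. We prove its counterpart for left orders.

The setting is the relative form of Conjecture \ref{conj:LS} studied by Boyer-Clay \cite{BC}. Let $X$ be a knot exterior. A left order on $\pi_1(X)$ restricts to $\pi_1(\partial X)\cong \Z^2$, where a unique line separates the positive elements from the negative ones. The slope of this line is said to be \textbf{weakly order-detected}. The order is \textbf{boundary-cofinal} if $\pi_1(\partial X)$ is unbounded. Finally, $X$ is \textbf{Floer simple} if it has more than one L-space filling.

\begin{conj}[{\cite[Conjecture 1.8]{BC}}] \label{conj:BC}
$X$ is Floer simple if and only if some slope on $\partial X$ is not weakly order-detected.
\end{conj}

\begin{thm} \label{thm:main}
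Let $K$ be a non-fibered knot in $S^3$, or more generally a non-fibered knot with irreducible exterior in an integer homology sphere. Then every left order on $\pi_1(\partial X_K)$ extends to a left order on $\pi_1(X_K)$ that is not boundary-cofinal. In particular, every slope, rational or not, is weakly order-detected.
\end{thm}

There is no hypothesis on a diagram of $K$, on its Alexander polynomial, or on the geometric decomposition of $X_K$. Since the exterior of a non-fibered knot in $S^3$ is not Floer simple, we obtain:

\begin{cor}
Conjecture \ref{conj:BC} holds for the exterior of every non-fibered knot in $S^3$. \hfill $\Box$
\end{cor}

Nie's Property (D) \cite{Nie20} has been proposed as a group-theoretic characterization of L-space knots; see \cite{CLS}. Its first clause says that in any orientation-preserving action of $\pi_1(X_K)$ on $\R$, a point fixed by $\pi_1(\partial X_K)$ is fixed by the whole group. The dynamic realization of an order that is not boundary-cofinal violates this clause. Hence:

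\begin{cor}
A knot with Property (D) is fibered. \hfill $\Box$
\end{cor}

For closed manifolds, we deduce:

\begin{thm} \label{thm:closed}
Let $Y$ be a closed, connected, orientable, irreducible 3-manifold. Suppose $Y$ contains disjoint submanifolds $X_1, X_2$, each homeomorphic to the exterior of a non-fibered knot in $S^3$, with $\partial X_1$ and $\partial X_2$ incompressible in $Y$. Then $\pi_1(Y)$ is left-orderable and $Y$ is not an L-space.
\end{thm}

Both the gluing maps and the part of $Y$ between $X_1$ and $X_2$ are arbitrary. Only left-orderability is new here; the Floer-theoretic statement follows from \cite{HRW}.

\begin{rmk}
Weak order-detection is conjectured, but not known, to agree with order-detection \cite[Conjecture 1.1]{BC}. We do not prove that the Dehn surgeries on $K$ have left-orderable groups, and we construct no taut foliations.
\end{rmk}

Our method is to make the Bass-Serre tree of a minimal genus Seifert surface \textit{planar}. The knot group then preserves a circular order on the ends of the tree, and the peripheral subgroup fixes an end. The required planar structure comes from the following result.

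\begin{thm} \label{thm:sutured}
Let $(M,\gamma)$ be a connected, balanced, taut sutured manifold such that $H_2(M)=0$ and $\pi_1(M)$ has no $\Z^2$ subgroup. Then the set of components of the preimage of $R(\gamma)$ in the universal cover $\widetilde M$ admits a $\pi_1(M)$-invariant circular order.
\end{thm}

\begin{example} \label{ex:52}
The Seifert surface of $5_2$ is a plumbing of a Hopf band and an annulus with two full twists. After removing product pieces, its complement is a solid torus with two sutures, each winding twice around the core $c$. In the universal cover of this solid torus, $R(\gamma)$ lifts to four strips, which $c$ rotates by a half turn. So the circular order in Theorem \ref{thm:sutured} cannot be replaced by a linear one.
\end{example}

Several ideas come from elsewhere. Circle actions on the ends of planar trees appear in Calegari-Dunfield \cite{CD}, and the freedom to choose the orders at branch points is exploited by Boyer-Gordon-Hu \cite{BGHrecal}. Formula (\ref{eq:q}) is due to Dicks-\v{S}uni\'c \cite{DS}; see also \cite{ADS}. Spinning a decomposing surface is Gabai's construction \cite{Gabai}. Our induction on the rank of sutured Floer homology is modeled on Juh\'asz's \cite{Juh10}, except that we pass to an \textit{edge} of his polytope instead of a vertex.

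\subsection{Organization}
Section \ref{sec:background} collects facts about orders and sutured manifolds. Section \ref{sec:foundations} proves Theorem \ref{thm:sutured}. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}, and Theorem \ref{thm:closed} in Section \ref{sec:closed}.

\subsection{Conventions}
\begin{itemize}
\item Manifolds are oriented. Homology has integer coefficients unless stated otherwise.
\item $X_K$ is the exterior of $K$, with meridian $\mu$ and Seifert longitude $\lambda$.
\item A \textbf{lift} of a subspace is a component of its preimage in the universal cover.
\item Trees are simplicial and need not be locally finite.
\item A set with at most two elements has a unique circular order.
\end{itemize}

\section{Background} \label{sec:background}

\subsection{Orders} \label{sub:orders}
A tree is \textbf{planar} if the edges at each vertex are circularly ordered. Its leaves and ends are then circularly ordered: three of them have a median vertex, and we order them as we order the three edges leading to them from that vertex.

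Let $G$ act on a circularly ordered set $O$. Unrolling the circle gives a linearly ordered set $\widetilde O$ with an order-preserving shift $z$ such that $\widetilde O/\langle z\rangle=O$. The lifts of elements of $G$ form a central extension of $G$ by $\langle z\rangle$. So if $H^2(G)=0$, the action lifts to an order-preserving action on $\widetilde O$. Multiplying it by a homomorphism $G\to\langle z\rangle$ gives another lift.

A set of left orders on a group is \textbf{normal} if it is invariant under conjugation.

\begin{thm}[Bludov-Glass \cite{BG}] \label{thm:BG}
Let $\mathcal N_0,\mathcal N_1$ be normal sets of left orders on groups $G_0,G_1$, with the same set of restrictions to a common subgroup $C$. Then every order in $\mathcal N_0$ extends to a left order on $G_0*_C G_1$.
\end{thm}

Compact irreducible 3-manifolds with $b_1>0$ have left-orderable groups \cite{BRW}. We also use the following combination of \cite[Theorem 1.3]{BGH} and \cite[Theorem 1.4]{BC}. Here $N_K$ is the orientable twisted $I$-bundle over the Klein bottle.

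\begin{thm} \label{thm:BGH}
Let $X\neq S^1\times D^2$ be an irreducible integer homology solid torus, and $s$ a slope at distance one from its longitude. Glue $N_K$ to $X$ so that its rational longitude is identified with $s$. Then $\pi_1(X\cup N_K)$ is left-orderable.
\end{thm}

\subsection{Sutured Manifolds}
We follow the terminology of \cite{Gabai, Juh10}, and write $R_\pm$ for $R_\pm(\gamma)$. A balanced sutured manifold is \textbf{reduced} if each incompressible product annulus is parallel to a component of $\gamma$. A \textbf{horizontal surface} is an incompressible surface without closed components, with boundary in $\gamma$ and isotopic to $\partial R_+$, that has the same class in $H_2(M,\gamma)$ and the same Euler characteristic as $R_+$. We call $M$ \textbf{horizontally prime} if every horizontal surface is parallel to $R_+$ or to $R_-$.

\begin{defn}
A sutured manifold is \textbf{admissible} if it satisfies the hypotheses of Theorem \ref{thm:sutured}. For a connected sutured manifold $M$, a \textbf{top} is a lift of $R_+$ and a \textbf{bottom} is a lift of $R_-$. Let $\Omega(M)$ be the set of all tops and bottoms. We say $M$ is \textbf{circular} if $\Omega(M)$ has a $\pi_1(M)$-invariant circular order.
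\end{defn}

If an admissible manifold has only one top, then $R_+$ is connected and $\pi_1(R_+)\to\pi_1(M)$ is an isomorphism. Such a manifold is a product \cite[Theorem 10.2]{Hempel}.

\subsection{Sutured Floer Homology}
Let $\rho(M)$ be the rank of $SFH(M,\gamma)$. It is multiplicative under disjoint union. A decomposing surface $S$ is \textbf{good} if it has no closed components and every component of $\partial S$ meets both $R_+$ and $R_-$.

\begin{thm}[Juh\'asz \cite{Juh08, Juh10}] \label{thm:juhasz}
Let $M$ be a connected, balanced, taut sutured manifold with $H_2(M)=0$.
\begin{enumerate}
\item $\rho(M)\geq 1$, with equality if and only if $M$ is a product.
\item Decomposing along an incompressible product annulus or a horizontal surface preserves tautness and $\rho$. Some finite disjoint union of incompressible product annuli decomposes $M$ into reduced pieces.
\item If $M$ is reduced and horizontally prime, its sutured Floer polytope has dimension $b_1(M)$.
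\item For each proper face of the polytope, there is a taut decomposition $M\leadsto M'$ along a good surface such that $SFH(M')$ is the summand of $SFH(M)$ supported on that face.
\end{enumerate}
\end{thm}

Part (3) is \cite[Theorem 3]{Juh10}. Part (4) is proved in \cite[Section 4]{Juh10} for nice surfaces, and these can be made good without changing $M'$ \cite[Lemma 4.5]{Juh08}.

\begin{cor} \label{cor:edge}
In Theorem \ref{thm:juhasz}, suppose $M$ is reduced and horizontally prime, with $b_1(M)\geq 2$. Then there is a taut decomposition $M\leadsto M'$ along a good surface with $1<\rho(M')<\rho(M)$.
\end{cor}
\begin{proof}
By (4) and (1), each vertex of the polytope supports a group of positive rank. By (3), there is an edge, and it omits some vertex. Apply (4) to this edge.
\end{proof}

If $M'$ is obtained by cutting $M$ along a surface $S$ without closed components, then $H_3(M,M')\cong H_2(S)=0$. So the condition $H_2=0$ passes to $M'$. In all the decompositions we use, the components of $M'$ are $\pi_1$-injective in $M$ (for good surfaces, see Section \ref{sub:spin}). Thus they are admissible whenever $M$ is.

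\section{Foundations for Theorem \ref{thm:main}} \label{sec:foundations}

In this section we prove Theorem \ref{thm:sutured} by induction on $\rho$. The steps are:

\medskip
\begin{tabular}{ll}
\textit{Section \ref{sub:base}:} & Order solid tori and horizontal unions \\
\textit{Section \ref{sub:vertical}:} & Order vertical unions \\
\textit{Section \ref{sub:spin}:} & Spin a decomposing surface, and map $\Omega(M)$ to ends of a planar tree \\
\textit{Section \ref{sub:ties}:} & Represent failures of injectivity by product disks \\
\textit{Section \ref{sub:horizontal}:} & Build a horizontal surface from these disks \\
\textit{Section \ref{sub:induction}:} & Complete the induction
\end{tabular}

\subsection{Order solid tori and horizontal unions} \label{sub:base}

\begin{lemma} \label{lem:solid}
A taut sutured solid torus is circular.
\end{lemma}
\begin{proof}
The sutures are essential and not meridional. So the tops and bottoms are finitely many strips running lengthwise along $\partial D^2\times\R$. The deck group preserves their cyclic order around $\partial D^2$.
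\end{proof}

\begin{lemma} \label{lem:horiz}
If a horizontal surface $H$ cuts $M$ into circular pieces, then $M$ is circular.
\end{lemma}
\begin{proof}
Take the tree dual to the preimage of $H$ in $\widetilde M$. For each element of $\Omega(M)$, attach a leaf to the vertex containing it. The edges at a lift of a piece $M_i$ now correspond to $\Omega(M_i)$. So the tree has an invariant planar structure, which orders its leaves.
\end{proof}

\subsection{Order vertical unions} \label{sub:vertical}

We say that a connected sutured manifold $N$ is a \textbf{vertical union} if it is built from sutured pieces by gluing along disjoint vertical rectangles or $\pi_1$-injective annuli in their sutures, matching $R_+$ with $R_+$ and $R_-$ with $R_-$. In each piece, $R_\pm$ must be $\pi_1$-injective and have no closed components. We allow non-compact product pieces.

\begin{prop} \label{prop:vertical}
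A vertical union of circular pieces is circular.
\end{prop}

The idea is to slide the pieces vertically to different heights, which converts the vertical union into a horizontal one.

\begin{proof}
Let $\U$ be the tree dual to the gluing in $\widetilde N$, with an invariant orientation of its edges. Each component of $R_\pm(N)$ is a sub-graph of spaces of $N$, hence $\pi_1$-injective. Each element of $\Omega(N)$ meets a vertex space $v$ in at most one top or bottom of $v$. So the tops and bottoms of $v$ form a subset $\Omega_v\subset\Omega(N)$, and these subsets carry circular orders, equivariantly. For each $x$, the vertices $v$ with $x\in \Omega_v$ span a subtree. For an edge $e$ joining $v$ to $w$, the set $\Omega_v\cap\Omega_w$ consists of one top $t_e$ and one bottom $b_e$.

For $x\in\Omega_v$, let $E(v,x)$ be the set of edges $e$ at $v$ with $x\in\{t_e,b_e\}$. The stabilizer of $(v,x)$ is a free surface group $\Phi$. Each $\Phi$-orbit in $E(v,x)$ is either $\Phi$ or $\Phi/\langle c\rangle$, for a boundary curve $c$. In the second case $\langle c\rangle$ is the centralizer of $c$, so the orbit is a conjugacy class. A bi-invariant order on $\Phi$ therefore orders each orbit invariantly. Placing the orbits one after another, we obtain linear orders on all the sets $E(v,x)$, equivariantly.

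\medskip
\noindent\textit{Sections.} Fix a finite subtree $\U_0$. A \textbf{section} $\sigma$ over $\U_0$ consists of a non-empty subtree $|\sigma|\subset\U_0$ and a value $\sigma(v)\in\Omega_v$ at each vertex of $|\sigma|$, subject to one rule: an edge $e$ of $\U_0$ at $v\in|\sigma|$ lies in $|\sigma|$ if and only if $e\in E(v,\sigma(v))$.

Let $u,w\in|\sigma|$ be distinct, joined by edges $e_1,\dots,e_k$ with interior vertices $v_1,\dots,v_{k-1}$. Following \cite{DS}, set
\begin{equation} \label{eq:q}
q(u,w)=\sum_{i=1}^k \varepsilon_i+\sum_{i=1}^{k-1}\tau_i .
\end{equation}
Here $\varepsilon_i=1$ if $e_i$ is traversed positively, $\tau_i=1$ if $e_i<e_{i+1}$ in $E(v_i,\sigma(v_i))$, and each is $-1$ otherwise. Then $q$ is odd-valued and antisymmetric. For three distinct vertices, all terms of $q(u,v)+q(v,w)+q(w,u)$ cancel except the turns at the median, and these sum to $\pm1$. Hence the condition $q(u,w)>0$ defines a linear order $u<_\sigma w$ on the vertices of $|\sigma|$. The comparison of $u$ and $w$ depends only on the values of $\sigma$ strictly between them.

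Call $\sigma$ \textbf{monotone} if each vertex whose value is a top precedes each vertex whose value is a bottom. We define a directed graph $\Pc(\U_0)$. Its vertices are the vertices of $\U_0$, together with the elements of $\bigcup_{v\in\U_0}\Omega_v$. Its edges are the monotone sections. The edge $\sigma$ runs from the last vertex whose value is a top to the first vertex whose value is a bottom. If one of these does not exist, then $\sigma$ is constant, and we use its value as that endpoint.

\medskip
\noindent\textit{Claim.} $\Pc(\U_0)$ is a tree whose leaves are the elements of $\bigcup\Omega_v$. For each vertex $v$ of $\U_0$:
\begin{enumerate}
\item[(a)] $\sigma\mapsto\sigma(v)$ is a bijection from the edges at $v$ to $\Omega_v$;
\item[(b)] the edges $\sigma$ with $\sigma(v)=x$ form the path between $v$ and the leaf $x$. This path is directed towards $x$ if $x$ is a top, and away from $x$ if $x$ is a bottom.
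\end{enumerate}

When $\U_0$ is one vertex, $\Pc(\U_0)$ is a star. Suppose the claim holds for $\U_0$, and form $\U_1$ by attaching a vertex $w$ to $v_0\in \U_0$ along an edge $e$. Write $t=t_e$ and $b=b_e$. By (b), the monotone sections with $\sigma(v_0)\in\{t,b\}$ form a directed path
$$b\xrightarrow{\ \sigma_0\ }u_1\xrightarrow{\ \sigma_1\ }\cdots\longrightarrow u_k\xrightarrow{\ \sigma_k\ }t .$$
Each $\sigma_i$ has two extensions $\sigma_i^t,\sigma_i^b$ to $\U_1$, named by their value at $w$. They induce the same order. The remaining monotone sections over $\U_1$ are the old ones off this path, and those supported on $\{w\}$ with value in $\Omega_w-\{t,b\}$.

Let $v\neq u_i$ lie in $|\sigma_{i-1}|\cap|\sigma_i|$. The edges $\sigma_{i-1}$ and $\sigma_i$ share the endpoint $u_i$, so they lie in the same branch of $\Pc(\U_0)$ at $v$. By (a) and (b), $\sigma_{i-1}(v)=\sigma_i(v)$. Therefore the comparison of $w$ with $u_i$ is the same for $\sigma_{i-1}$ as for $\sigma_i$. Since $u_i<_{\sigma_i}u_{i+1}$, there is a unique $j\in\{0,\dots,k\}$ such that $u_i<w$ for $i\leq j$ and $w<u_i$ for $i>j$.

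For $i<j$ the only monotone extension of $\sigma_i$ is $\sigma_i^b$, and for $i>j$ it is $\sigma_i^t$. In both cases the endpoints are unchanged. Both extensions of $\sigma_j$ are monotone: $\sigma_j^b$ ends at $w$, and $\sigma_j^t$ begins there. So $\Pc(\U_1)$ arises from $\Pc(\U_0)$ by subdividing $\sigma_j$ at $w$ and attaching leaves to $w$. Properties (a) and (b) follow for the old vertices and for $w$, which proves the claim.

\medskip
By (a), the circular orders on the $\Omega_v$ make $\Pc(\U_0)$ planar, so $\bigcup_{v\in\U_0}\Omega_v$ is circularly ordered. The inductive step shows that this order does not change when $\U_0$ is enlarged. We obtain a circular order on $\Omega(N)$. It is invariant because $\Pc(\U_0)$ depends only on $\U_0$ and the equivariant choices above.
\end{proof}

Lemma \ref{lem:solid} and Proposition \ref{prop:vertical} already treat the Seifert surface complement in Example \ref{ex:52}.

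\subsection{Spin a decomposing surface} \label{sub:spin}

Until Section \ref{sub:induction}, $M$ is admissible and $M\leadsto M'$ is a taut decomposition along a good surface $S$. The intersection $S\cap R_+$ consists of arcs. We call these arcs and their lifts \textbf{plus arcs}, and define \textbf{minus arcs} in the same way. Let $P$ and $Q$ be $R_+$ and $R_-$ cut along these arcs.

The $\Z$-cover $\widehat M$ dual to $S$, which may be disconnected, is a union of copies $M_n$ of $M'$. The copies $M_n$ and $M_{n+1}$ meet along a copy $S_n$ of $S$. Let $P_n,Q_n\subset\partial M_n$ be the copies of $P,Q$, so that
$$R_+(M_n)=P_n\cup S_n,\qquad R_-(M_n)=Q_n\cup S_{n-1}.$$
We say that $M_n$, $S_n$, $P_n$, $Q_n$ and the arcs of $\partial S_n$, as well as their lifts to $\widetilde M$, have \textbf{level} $n$. Put $P_{<n}=\bigcup_{k<n}P_k$ and $Q_{>n}=\bigcup_{k>n}Q_k$.

The plus arcs of level $n-1$ and the minus arcs of level $n$ give disjoint vertical rectangles in the sutures of $M_n$. Gluing along them, define
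$$N_n=(P_{<n}\times I)\cup M_n\cup(Q_{>n}\times I),\qquad L_n=P_{<n+1}\cup S_n\cup Q_{>n}.$$
Each component of $N_n$ is a vertical union, with $R_+(N_n)=L_n$ and $R_-(N_n)=L_{n-1}$. Stack the $N_n$ along the $L_n$. The intervals over a point of $P_k$ or $Q_k$ join to form a ray, and the stack is $\widehat M$ with a half-open collar attached along the preimage of $R(\gamma)$. This is the usual picture of $S$ spun along $R(\gamma)$.

The surfaces $L_n$ are $\pi_1$-injective on both sides. So their lifts to the collared $\widetilde M$ are dual to a tree $\T$, with simply connected edge and vertex spaces, on which $\pi_1(M)$ acts. In particular, the components of $M'$ and of $S$ are $\pi_1$-injective in $M$. We identify each edge of $\T$ with the corresponding surface.

If every component of $M'$ is circular, then Proposition \ref{prop:vertical} gives $\T$ an invariant planar structure.

Let $p$ be a point of level $k$ in a top $T$. For $m\geq k$, the ray over $p$ crosses one lift $e_m(p)$ of $L_m$. These edges form a geodesic ray in $\T$. Two points of $T$ are joined by a path of bounded level, so their rays eventually agree. Thus $T$ determines an end $\xi(T)$ of $\T$. Bottoms determine ends in the same way, with levels tending to $-\infty$. We obtain an equivariant map
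$$\xi:\Omega(M)\longrightarrow \mathrm{Ends}(\T).$$

\begin{prop} \label{prop:injective}
If $M$ is horizontally prime and $M'$ is not a product, then $\xi$ is injective.
\end{prop}

A top and a bottom have different ends. Reversing all co-orientations exchanges tops and bottoms, so it suffices to treat tops. This occupies the next two subsections.

\subsection{Represent ties by product disks} \label{sub:ties}

\begin{defn}
Two tops are \textbf{tied} if they have the same image under $\xi$. Two points or plus arcs are tied if the tops containing them are tied.
\end{defn}

\begin{lemma} \label{lem:separate}
Let $p,p'$ be points of level at most $n$ in tops, lying on no plus arc. Suppose $e_m(p)=e_m(p')=:e_m$ for all $m\geq n$.
\begin{enumerate}
\item A plus arc that separates $p$ from $p'$ in some $e_m$ is tied with $p$.
\item For large $m$, no minus arc of level $m$ separates $p$ from $p'$ in $e_m$.
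\end{enumerate}
\end{lemma}
\begin{proof}
Let $\widetilde N$ be the vertex space between $e_m$ and $e_{m+1}$. Let $a$ be a plus arc of level at most $m$, or a minus arc of level at least $m+1$, with a copy in $e_m$ or $e_{m+1}$. Then $a\times I$ is a properly embedded rectangle in $\widetilde N$. Take a path from $p$ to $p'$ in each of $e_m$ and $e_{m+1}$. With $p\times I$ and $p'\times I$ they form a loop. As $\widetilde N$ is simply connected, this loop crosses $a\times I$ an even number of times. So $a$ separates $p$ from $p'$ in $e_m$ if and only if it does so in $e_{m+1}$.

Thus a separating plus arc has a copy in every later $e_m$, which proves (1). A minus arc as in (2) also separates $p$ from $p'$ in $e_n$. A compact path in $e_n$ crosses only finitely many arcs, which proves (2).
\end{proof}

\begin{lemma} \label{lem:visible}
If two distinct tops are tied, then some lift of $S$ contains tied plus arcs lying in distinct tops.
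\end{lemma}
\begin{proof}
Choose $p,p'$ in the two tops, and let $m$ be large. By Lemma \ref{lem:separate}, all arcs of level $m$ separating $p$ from $p'$ in $e_m$ are plus arcs tied with $p$. A path crossing only these arcs of level $m$ passes alternately through parts of tops and lifts of $S$. In one of these lifts of $S$, it passes from one top to another.
\end{proof}

The next two proofs use this fact: two loops in the boundary of a simply connected 3-manifold have even intersection number.

\begin{lemma} \label{lem:arcs}
There is a finite system $\A$ of disjoint embedded arcs in $S$, with endpoints on plus arcs, such that two plus arcs in a lift $\widetilde S$ are tied if and only if they are connected by a chain of lifts of arcs of $\A$.
\end{lemma}
\begin{proof}
We first show that if tied pairs $\{a,a'\}$ and $\{b,b'\}$ are linked in $\partial\widetilde S$, then all four arcs are tied. Let $n$ be the level of $\widetilde S$, and mark an endpoint of each of the four arcs. For $m\geq n$, the marked points of $a,a'$ lie in the boundary of a single lift of $L_m$. Join them there by a path $\alpha_m$, and define $\beta_m$ for $b,b'$ likewise. The paths $\alpha_n,\beta_n$ have odd intersection number. Suppose $\alpha_m,\beta_m$ do. With vertical segments, $\alpha_m\cup\alpha_{m+1}$ and $\beta_m\cup\beta_{m+1}$ form loops in the boundary of one vertex space. So $\alpha_{m+1},\beta_{m+1}$ also have odd intersection number. Hence $\alpha_m$ and $\beta_m$ lie in the same edge of $\T$ for all $m$, and all four arcs are tied.

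Call a path in $S$ \textit{tied} if its lifts join tied plus arcs. Let $\A$ be a maximal system of disjoint, embedded, pairwise non-homotopic tied arcs whose lifts join distinct plus arcs. Homotopies may slide endpoints along plus arcs. The system $\A$ is finite by an Euler characteristic count. We must show that every tied path $\alpha$ is homotopic to a chain, possibly empty, of arcs of $\A$.

Collapse each plus arc to an ideal point. Components that become monogons or bigons are immediate. On the others, choose a hyperbolic metric with geodesic boundary and use geodesic representatives. These minimize crossings, and their lifts cross only when linked.

Suppose $\alpha$ crosses an arc $\beta\in\A$. Cut $\alpha$ at the crossing nearest one end of $\beta$, and extend both halves along $\beta$ to that end. Both new paths are tied, by the first paragraph, and each has fewer crossings with $\A$. By induction we may assume $\alpha$ is disjoint from $\A$.

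If $\alpha$ is not embedded, follow it from its initial point to the first crossing. Cut the other strand there, and extend both halves along this initial segment. Both new paths are tied, disjoint from $\A$, and have fewer self-crossings. So we may assume $\alpha$ is embedded, and then the maximality of $\A$ applies.
\end{proof}

Let $C\subset S$ be a regular neighborhood of the union of $\A$ and all plus arcs. Recall that $R_+(M')=P\cup S$ and $R_-(M')=Q\cup S$.

\begin{lemma} \label{lem:disks}
There are disjoint product disks $D_\alpha\subset M'$, for $\alpha\in\A$, such that $D_\alpha\cap R_-(M')=\alpha$ and $D_\alpha\cap R_+(M')\subset P\cup C$.
\end{lemma}
\begin{proof}
Lift $\alpha$ to an arc of level $n$ joining tied plus arcs $a,a'$. Let $\widetilde M'$ be the lift of $M_{n+1}$ just above it. Choose points $p,p'$ of level $n$ in tops, adjacent to $a,a'$. Their rays in $\T$ share the edge $e_n$ and have the same end, so they agree from $e_n$ on. The surface $e_{n+1}$ meets $\widetilde M'$ in a single top $T'$. So the upper sides of the rectangles over $a$ and $a'$ are joined by a path in $T'$. Let $\beta_\alpha\subset R_+(M')$ be its projection. With two vertical arcs, $\alpha\cup\beta_\alpha$ forms a loop in $\partial M'$ that is null-homotopic in $M'$.

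Any two lifts of these loops have even intersection number, and they are disjoint outside $R_+(M')$. So distinct lifts of the paths $\beta_\alpha$ have unlinked endpoints. After pulling tight, the $\beta_\alpha$ are therefore disjoint and embedded. Dehn's lemma provides disjoint disks $D_\alpha$.

A plus arc separating the endpoints of the lift of $\beta_\alpha$ in $T'$ also separates $p$ from $p'$ in $e_{n+1}$. By Lemma \ref{lem:separate}, all such arcs are tied. Consecutive ones lie in a common lift of $P$ or of $S$. By Lemma \ref{lem:arcs}, both endpoints of the lift of $\beta_\alpha$ then lie in one component of the preimage of $P\cup C$ in $T'$.

Temporarily add to $C$ those complementary disks that lie in the interior of $S$. Each lift of $\beta_\alpha$ crosses each lift of the frontier of $P\cup C$ an even number of times. Removing innermost bigons thus isotopes the system $\{\beta_\alpha\}$ into $P\cup C$. A further isotopy pushes it off the added disks.
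\end{proof}

\subsection{Build a horizontal surface} \label{sub:horizontal}

\begin{proof}[Proof of Proposition \ref{prop:injective}]
Suppose two distinct tops are tied. Then $M$ is not a product ball, so by tautness every suture is non-trivial in $\pi_1(M)$.

Regard the $D_\alpha$ as disks in $M$, attached to $R_+\cup C$. Let $Z$ be a regular neighborhood of the 2-complex
$$J=R_+\cup C\cup\bigcup_{\alpha\in\A}D_\alpha ,$$
and let $R^*$ be the frontier of $Z$. Up to homotopy, $J$ is obtained from $R_+$ by attaching $|\A|$ one-cells and $|\A|$ two-cells. Hence $\chi(\partial Z)=2\chi(Z)=2\chi(R_+)$, and $\chi(R^*)=\chi(R_+)$. Also, $\partial R^*$ is parallel to $\partial R_+$, and $[R^*]=[R_+]$ in $H_2(M,\gamma)$. Every component of $Z$ meets $R_+$.

In the rest of this proof, a tilde denotes the full preimage in $\widetilde M$. A lifted 2-cell of level $n+1$ runs once over its own 1-cell of level $n$, and otherwise only over 1-cells of level $n+1$. Considering the lowest cells in a relative cycle shows that
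\begin{equation} \label{eq:H2}
H_2(\widetilde Z,\widetilde R_+)=0 .
\end{equation}

Let $\Sigma$ be a closed component of $R^*$. If $\pi_1(\Sigma)\to\pi_1(M)$ were trivial, $\Sigma$ would lift to a closed component of $\partial\widetilde Z$. By (\ref{eq:H2}), some component of $\widetilde Z$ would have all of its boundary in this lift and $\widetilde R_+$. That is impossible, since every top has non-empty boundary. So $\pi_1(\Sigma)$ has non-trivial image. In particular, $\Sigma$ is not a sphere.

Let $H$ be $R^*$ with its closed components deleted. Then $\chi(H)\geq\chi(R_+)$. Since $H_2(M)=0$, we still have $[H]=[R_+]$. No component of $H$ is a disk, so tautness gives $\chi(H)\leq\chi(R_+)$. Thus $\chi(H)=\chi(R_+)$, and each deleted component is a torus. Compressing $H$ would create no disk or sphere and would lower its norm, so $H$ is incompressible. Therefore $H$ is a horizontal surface.

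Each deleted torus is compressible, because $\pi_1(M)$ contains no $\Z^2$, and it does not lie in a ball. So it bounds a solid torus, necessarily on the side away from $Z$. Let $Z'$ be the union of $Z$ and these solid tori. It is the region between $H$ and $R_+$. As $M$ is horizontally prime, there are two cases.

\medskip
\noindent\textit{Case 1: $H$ is parallel to $R_+$.} Then $Z'$ is a product, so each component of $\widetilde Z'$ contains just one top. But by Lemmas \ref{lem:visible} and \ref{lem:arcs}, some component of $\widetilde J$ contains two.

\medskip
\noindent\textit{Case 2: $H$ is parallel to $R_-$.} Then $\widetilde Z'$ is connected. A connected cover of a solid torus has connected boundary, so $\widetilde Z$ is connected. Hence so is $\widetilde R_+\cup\widetilde C$. By Lemma \ref{lem:arcs}, \textit{all} tops are tied.

On the other hand, some component of $M'$ is not a product. A lift of it, of level $n$, therefore has two distinct tops. They lie in distinct lifts of $L_n$ at one vertex of $\T$. Each contains points of $\widetilde R_+$, because $S$ is good. The rays of these points leave that vertex along different edges, so the points are not tied.

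\medskip
Both cases are contradictory.
\end{proof}

\subsection{Complete the induction} \label{sub:induction}

\begin{proof}[Proof of Theorem \ref{thm:sutured}]
If $\rho(M)=1$, then $M$ is a product and $|\Omega(M)|=2$. Let $r\geq2$, and assume the theorem whenever $\rho<r$. By Theorem \ref{thm:juhasz}(2), an admissible manifold with $\rho=r$ is a vertical union of reduced admissible pieces with $\rho\leq r$. By Proposition \ref{prop:vertical}, it suffices to treat a reduced $M$ with $\rho(M)=r$.

Suppose $M$ has a horizontal surface parallel to neither $R_+$ nor $R_-$. Since $H_2(M)=0$, it divides $M$ into an upper and a lower part. Neither is a product, and their ranks multiply to $r$. So every component of either has $\rho<r$, and Lemma \ref{lem:horiz} applies.

Now let $M$ be horizontally prime. Since $H_2(M)=0$, the boundary is connected, of genus $b_1(M)$. It is not a sphere, since $M$ is not a product. If it is a torus, then it compresses, so $M$ is a solid torus and Lemma \ref{lem:solid} applies.

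If $b_1(M)\geq2$, take $S$ and $M'$ from Corollary \ref{cor:edge}. The components of $M'$ are circular by induction, so $\mathrm{Ends}(\T)$ has an invariant circular order. Since $\rho(M')>1$, the manifold $M'$ is not a product. By Proposition \ref{prop:injective}, $\xi$ is injective, and we pull the order back to $\Omega(M)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

Let $K$ be a non-fibered knot in an integer homology sphere $Y$, with irreducible exterior $X$. Put $G=\pi_1(X)$ and $\Pi=\pi_1(\partial X)$. Let $F$ be a minimal genus Seifert surface, and $M$ the complementary sutured manifold. It is connected, balanced and taut, and $H_2(M)=0$ by Alexander duality. It is not a product.

\subsection{Extending Peripheral Orders}

The following is a relative version of the Burns-Hale argument; compare \cite[Theorem 1.7]{BC}.

\begin{lemma} \label{lem:extend}
Let $W$ be a compact, connected, irreducible 3-manifold bounded by incompressible tori, and let $T$ be one of them. Let $\pi_1(T)\leq L\leq\pi_1(W)$. Suppose that $L$ has infinite index, or that $\partial W$ is disconnected. Then every left order on $\pi_1(T)$ extends to $L$.
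\end{lemma}
\begin{proof}
Let $L'$ be finitely generated, with $\pi_1(T)\leq L'\leq L$. The cover corresponding to $L'$ has a compact core containing $T$ \cite{McC}. By irreducibility, we may assume the core has no boundary spheres. If $T$ were its entire boundary, the core would be the whole cover, contrary to hypothesis. So $b_1(L')\geq2$. Consequently, either
\begin{enumerate}
\item[(i)] $\pi_1(T)$ injects into $H_1(L';\Q)$, or
\item[(ii)] some non-zero homomorphism $\psi:L'\to\Z$ vanishes on $\pi_1(T)$.
\end{enumerate}

By compactness, it suffices to show the following. Given non-trivial $g_1,\dots,g_n\in L$, there are signs $\epsilon_i$ such that the semigroup generated by the $g_i^{\epsilon_i}$ and the positive elements of $\pi_1(T)$ omits $1$. We induct on $n$, taking $L'=\langle\pi_1(T),g_1,\dots,g_n\rangle$.

In case (i), extend the order to $H_1(L')/\text{torsion}$. The kernel of $L'\to H_1(L')/\text{torsion}$ is left-orderable, as a subgroup of $\pi_1(W)$. So the order extends lexicographically to $L'$, and this determines the signs. In case (ii), arrange $\psi(g_i^{\epsilon_i})>0$ whenever $\psi(g_i)\neq0$. Fewer than $n$ of the $g_i$ remain, and the inductive hypothesis gives their signs.
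\end{proof}

\subsection{Atoroidal Seifert Surface Complements}

\begin{prop} \label{prop:atoroidal}
If $\pi_1(M)$ contains no $\Z^2$, then $G$ acts on a linearly ordered set, with a point whose stabilizer $L$ satisfies $\Pi\leq L\neq G$.
\end{prop}
\begin{proof}
Consider the tree dual to the preimage of $F$ in $\widetilde X$, oriented by the co-orientation of $F$. The edges at each vertex correspond to $\Omega(M)$. By Theorem \ref{thm:sutured}, the tree has a $G$-invariant planar structure. Attach a leaf to the midpoint of each edge, on its left side. Let $O$ be the set of leaves and ends. It is a circularly ordered $G$-set.

Since $X$ is aspherical, $H^2(G)=H^2(X)=0$. So the action lifts to the linearly ordered set $\widetilde O$ of Section \ref{sub:orders}.

The lift of $\partial X$ stabilized by $\Pi$ crosses a bi-infinite sequence of lifts of $F$, all in the same direction. These form a $\Pi$-invariant oriented line in the tree. Let $\eta\in O$ be its forward end, and let $o\in O$ be the leaf attached to one of its edges.

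The stabilizer of $o$ is a conjugate of $\pi_1(F)$ in which $\lambda$ is a product of commutators. It acts on the lifts of $o$ through a homomorphism to $\langle z\rangle$. Hence $\lambda$ fixes every lift of $o$. Exactly one lift of $\eta$ lies between two consecutive lifts of $o$, so $\lambda$ also fixes every lift $\widetilde\eta$ of $\eta$.

The meridian sends $\widetilde\eta$ to $z^k\widetilde\eta$ for some $k$. Multiply the lifted action by the homomorphism $G\to\langle z\rangle$ with $\mu\mapsto z^{-k}$; it kills $\lambda$. Now $\Pi$ lies in the stabilizer $L$ of $\widetilde\eta$.

If $L=G$, then $G$ fixes $\eta$. The stabilizer of a vertex on the line then fixes the edge leading towards $\eta$. This says that $\pi_1(R_+)\to\pi_1(M)$ is onto. So $M$ is a product, a contradiction.
\end{proof}

\subsection{Toroidal Seifert Surface Complements}

\begin{prop} \label{prop:toroidal}
If $\pi_1(M)$ contains $\Z^2$, then Theorem \ref{thm:main} holds for $K$.
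\end{prop}
\begin{proof}
The Haken manifold $M$ has boundary of genus at least two, so it is not Seifert fibered. By the torus theorem, it contains an incompressible torus $T$, which is also incompressible in $X$. Since $H_2(M)=0$, the torus $T$ bounds a submanifold $X_1\subset M$. Put $X_0=X-\mathrm{int}(X_1)$, so that $G=\pi_1(X_0)*_{\pi_1(T)}\pi_1(X_1)$.

Both $X_1$ and $Y-\mathrm{int}(X_1)$ are integer homology solid tori. The longitude $s\subset T$ of the second has distance one from the longitude of the first. Let $\psi:\pi_1(X_0)\to\Z$ be the restriction of a generator of $H^1(Y-\mathrm{int}(X_1))$. Its kernel on $\pi_1(T)$ is $\langle s\rangle$. It vanishes on $\Pi$, since $\mu$ bounds a disk and $\lambda$ bounds $F$ in $Y-X_1$.

Exactly four left orders on $\pi_1(T)$ make $\langle s\rangle$ convex. We exhibit a normal set of orders on each side of $T$ that restricts to precisely these four.

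Let $\mathcal N_0$ consist of the left orders on $\pi_1(X_0)$ in which $\ker\psi$ is convex. This set is normal. We may reverse the orders on $\ker\psi$ and on $\Z$ independently, so all four restrictions occur.

Glue $N_K$ to $X_1$ as in Theorem \ref{thm:BGH}. Let $\mathcal N_1$ consist of the restrictions to $\pi_1(X_1)$ of all left orders on $\pi_1(X_1\cup N_K)$. This set is normal and non-empty. Write $\pi_1(N_K)=\langle a,s\mid asa^{-1}=s^{-1}\rangle$, with $\pi_1(T)=\langle a^2,s\rangle$. The subgroup $\langle s\rangle$ is convex in every left order on this Klein bottle group. Conjugating an order by $a$ changes the sign of $s$ but not that of $a^2$, while reversing the order changes both. So again the restrictions are exactly the four orders.

By Lemma \ref{lem:extend}, any left order on $\Pi$ extends to $\ker\psi$, and hence to an order in $\mathcal N_0$ in which $\Pi$ is bounded. By Theorem \ref{thm:BG}, it extends further to $G$.
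\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:toroidal}, we may assume that $\pi_1(M)$ contains no $\Z^2$. Take $L$ from Proposition \ref{prop:atoroidal}. The coset space $G/L$ has an invariant linear order and more than one point, so it is infinite. By Lemma \ref{lem:extend}, a given left order on $\Pi$ extends to $L$. Combine this lexicographically with the order on $G/L$. The result is a left order on $G$ in which $L$ is a proper convex subgroup. In particular, $\Pi$ is bounded.

Finally, every line in $H_1(\partial X;\R)$ arises from a left order on $\Pi$. So every slope is weakly order-detected.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}} \label{sec:closed}

Theorem \ref{thm:main} extends \textit{every} peripheral order. This lets us apply Theorem \ref{thm:BG} with no control on the gluing maps.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
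Let $T_i=\partial X_i$, and let $W$ be the closure of $Y-(X_1\cup X_2)$. It is connected and irreducible, with incompressible boundary $T_1\sqcup T_2$. Every left order on $\pi_1(T_i)$ extends to $\pi_1(X_i)$ by Theorem \ref{thm:main}, and to $\pi_1(W)$ by Lemma \ref{lem:extend}.

Apply Theorem \ref{thm:BG} along $T_1$, using the sets of all left orders. Every left order on $\pi_1(W)$ then extends to $\pi_1(W\cup X_1)$. Hence so does every left order on $\pi_1(T_2)$. A second application, along $T_2$, shows that $\pi_1(Y)$ is left-orderable.

For the remaining statement we use the gluing theorem of Hanselman-Rasmussen-Watson \cite{HRW}. It says that a union of two manifolds along their incompressible torus boundaries is an L-space if and only if every slope lies in the interior of the set of L-space filling slopes of one of the two sides. For $X_2$ this interior is empty, because a non-fibered knot has no non-trivial L-space surgery. For $W\cup X_1$ it omits the rational longitude. So $Y$ is not an L-space.
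\end{proof}

\end{document}
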